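\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\ah}{{\mathfrak a}^{\rm hom}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\mv}[1]{\langle #1\rangle}
\def\phi{\varphi}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Order-sharp resolvent estimates for high-contrast periodic problems in Lipschitz domains and in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider scalar elliptic operators with measurable $\ep$-periodic coefficients that are of order one on a connected ``stiff'' set and of order $\delta\in(0,1]$ on its ``soft'' complement. For the Dirichlet problem in an arbitrary bounded Lipschitz domain we approximate the resolvent in the $L^2$ operator norm with an error $O(\ep)$, uniformly in $\delta$. The soft component may be connected and may meet the boundary. The previously known order for high-contrast problems in bounded domains was $O(\ep^{1/2})$. For uniformly elliptic problems our estimate removes the logarithm from the known bounds in Lipschitz domains. In $\R^d$ we show that inserting the usual first corrector into the approximation of Cherednichenko and Cooper reduces its error from $O(\ep)$ to $O(\ep^2)$. Both orders are shown to be sharp.
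\end{abstract}

\section{Introduction}

This article is concerned with the accuracy of homogenisation for periodic composites whose components have very different conductivities. Accuracy is measured by the $L^2$ operator norm of the difference between the resolvent of the heterogeneous problem and its approximation. Bounds of this kind are uniform in the right-hand side and give control of the spectrum.

For uniformly elliptic operators with period $\ep$ in $\R^d$, Birman and Suslina proved an error bound $O(\ep)$ in \cite{BS}, and a bound $O(\ep^2)$ with correctors in \cite{BS2}. In bounded domains the boundary layer makes the question harder, see \cite{ZP}. The order $O(\ep)$ was reached for $C^{1,1}$ boundaries by Griso \cite{Griso} and Suslina \cite{Suslina}. For Lipschitz boundaries, where the homogenised solution need not belong to $H^2$, the estimates of Kenig, Lin and Shen \cite{KLS} and of Xu \cite{Xu} contain an additional power of $\vert\log\ep\vert$.

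If the coefficients have size $\delta=\ep^2$ on a periodic family of inclusions, one arrives at the double-porosity model, whose limit retains the microscopic variable \cite{Allaire}, \cite{Zhikov}. Our starting point is the paper \cite{CC} by Cherednichenko and Cooper, who used the Bloch decomposition to approximate the resolvent of this model in $\R^d$ to order $O(\ep)$. Cooper, Kamotski and Smyshlyaev \cite{CKS} obtained the same order in terms of the two-scale limit operator. For smooth interfaces and piecewise smooth coefficients, Cherednichenko, Ershova and Kiselev \cite{CEK} reached the order $O(\ep^2)$, with an approximation built from Dirichlet-to-Neumann maps that depend on the quasimomentum. These results all concern the whole space.

In bounded domains the known order is $O(\ep^{1/2})$. Fu and Jing \cite{FJ} proved it in $H^1$, and hence in $L^2$, for systems and uniformly in the contrast; see \cite{Fu} for the related eigenvalue problem. Bonhomme, Duerinckx and Gloria \cite{BDG} proved it for periodic and random double-porosity media with sufficiently regular data. In both works the inclusions that meet the boundary are replaced by stiff material.

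We improve the main theorem of \cite{CC} in two ways.
\begin{itemize}
\item The order $O(\ep)$ holds for the Dirichlet problem in \emph{every bounded Lipschitz domain} (Theorem \ref{thm:domain}), whether or not the soft component meets the boundary. To our knowledge this is new for high-contrast problems even in smooth domains, and new in Lipschitz domains even without contrast.
\item In $\R^d$ the order becomes $O(\ep^2)$ after one explicit change in the approximation of \cite{CC} (Theorem \ref{thm:space}). The order is that of \cite{CEK}. What is new is that it holds for measurable coefficients and Lipschitz interfaces, and that the stiff component enters only through the $d$ standard cell problems.
\end{itemize}
Both estimates are uniform in $\delta\in(0,1]$, and neither requires the soft component to consist of isolated inclusions.

The proofs avoid the usual duality argument. The error operator is self-adjoint, so it suffices to bound its quadratic form, which is a difference of two energies. The energy of the first-order ansatz built on a function $c$ differs from the homogenised energy of $c$ by $O(\ep^2\Vert\nabla^2c\Vert^2)$, with no term of first order. In $\R^d$ the norm $\Vert\nabla^2c\Vert$ is bounded, while in a Lipschitz domain it is $O(\ep^{-1/2})$ after regularisation. This accounts for the two orders. The pieces of the soft component cut off by the boundary may be arbitrarily thin, and we control them by the maximum principle. Both steps use that the equation is scalar, and we make no claim about systems.

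The paper is arranged as follows. Section \ref{sec:setup} fixes the assumptions, and Section \ref{sec:main} states the results. Section \ref{sec:aux} contains the auxiliary estimates and Section \ref{sec:proof} the main proofs. Sharpness is shown in Section \ref{sec:sharp}, and a convergence rate for the spectra is derived in Section \ref{sec:spectra}. Section \ref{sec:examples} treats classical homogenisation and the model with no inclusions at the boundary.

\section{Problem setup}
\label{sec:setup}

Let $d\ge2$ and $Q:=[0,1)^d$. The stiff component $F_1\subset\R^d$ is a non-empty, open, connected, $Q$-periodic set with Lipschitz boundary. (Some such regularity is also needed in \cite{CC}, where functions are extended from the stiff component.) The soft component $F_0:=\R^d\setminus\overline{F_1}$ may be empty. We write $Q_j:=Q\cap F_j$, and speak of \emph{isolated inclusions} if $\overline{Q_0}\subset(0,1)^d$.

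Let $A_0$, $A_1$ be real, symmetric, non-negative, $Q$-periodic matrix functions with entries in $L^\infty$, such that for some $\nu>0$
\[
A_1\ge\nu I\ \text{ on }F_1,\qquad A_1=0\ \text{ and }\ A_0\ge\nu I\ \text{ on }F_0 .
\]
For $\ep,\delta\in(0,1]$ we put $A:=A_1+\delta A_0$ and consider the problem
\begin{equation}
\label{maineq}
-{\rm div}\bigl(A(x/\ep)\nabla u\bigr)+u=f,\qquad u\in H^1_0(\Omega),\quad f\in L^2(\Omega).
\end{equation}
Here $\Omega$ is either a bounded Lipschitz domain or $\R^d$. The setting of \cite{CC} is $\Omega=\R^d$, $\delta=\ep^2$, with isolated inclusions.

Functions on $\Omega$ are extended by zero. We write $(\cdot,\cdot)$ and $\Vert\cdot\Vert$ for the inner product and the norm of $L^2(\R^d)$, and use $\Vert\cdot\Vert$ also for $L^2\to L^2$ operator norms. All our operators commute with complex conjugation, so we take all functions to be real. The space of periodic $H^1_{\rm loc}$ functions is $H^1_\#(Q)$. For periodic $g$ we set $g^\ep(x):=g(x/\ep)$ and $\mv{g}:=\int_Qg$. Repeated coordinate indices are summed. Constants $C$ may depend on $F_1$, $A_0$, $A_1$ and $\Omega$, but never on $\ep$, $\delta$ or $f$.

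On $H^1(\R^d)$ define
\[
\fa(u,\phi):=\int_{\R^d}A^\ep\nabla u\cdot\nabla\phi,\qquad
\fa_0(u,\phi):=\int_{\R^d}A_0^\ep\nabla u\cdot\nabla\phi .
\]
We abbreviate $\fa[u]:=\fa(u,u)$, and similarly for other forms. Let $\cA_\Omega$ be the self-adjoint operator in $L^2(\Omega)$ generated by $\fa$ on $H^1_0(\Omega)$, so that the solution of \eqref{maineq} is $(\cA_\Omega+I)^{-1}f$. Finally, let
\[
V(\Omega):=\{v\in H^1_0(\Omega):\ v=0\ \text{a.e. on }\ep F_1\}.
\]
For $u\in H^1(\R^d)$ and $v\in V(\R^d)$ one has
\begin{equation}
\label{Vfacts}
\fa(u,v)=\delta\fa_0(u,v),\qquad \nu\Vert\nabla v\Vert^2\le\fa_0[v],\qquad \Vert v\Vert\le C\ep\Vert\nabla v\Vert .
\end{equation}
The last bound is the Poincar\'e inequality in the cells $\ep(Q+n)$, $n\in{\mathbb Z}^d$, since $v$ vanishes on a fixed fraction of each cell.

\section{Homogenised operators and the main convergence results}
\label{sec:main}

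For $\delta\in[0,1]$ and $k=1,\dots,d$, let $N^{(\delta)}_k\in H^1_\#(Q)$ have zero mean and satisfy
\begin{align}
\bigl\langle(A_1+\delta A_0)(e_k+\nabla N_k^{(\delta)})\cdot\nabla\phi\bigr\rangle&=0\qquad\forall\phi\in H^1_\#(Q),\label{cell1}\\
\bigl\langle A_0(e_k+\nabla N_k^{(\delta)})\cdot\nabla\phi\bigr\rangle&=0\qquad\forall\phi\in H^1_\#(Q),\ \phi\vert_{F_1}=0.\label{cell2}
\end{align}
For $\delta>0$ the second identity follows from the first. For $\delta=0$ it fixes the continuation of $N^{(0)}_k$ into $F_0$, see Lemma \ref{lem:cell}. The homogenised matrix is given by
\[
A^{\rm hom}_\delta e_k:=\bigl\langle(A_1+\delta A_0)(e_k+\nabla N_k^{(\delta)})\bigr\rangle .
\]
Unless stated otherwise, $\delta$ is the value from Section \ref{sec:setup}, and we write $N=(N_1,\dots,N_d)$ for $N^{(\delta)}$. Put
\[
\ah(c,\phi):=\int_{\R^d}A^{\rm hom}_\delta\nabla c\cdot\nabla\phi .
\]

Suppose first that $\Omega$ is bounded. Let $\cA^{\rm hom}_\Omega$ be the operator generated by $\ah$ on $H^1_0(\Omega)$. Let $\cG_\Omega$ be the solution operator of the Dirichlet problem on the soft component:
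\[
\cG_\Omega f\in V(\Omega),\qquad\delta\fa_0(\cG_\Omega f,v')=(f,v')\quad\forall v'\in V(\Omega).
\]
It is self-adjoint and non-negative in $L^2(\Omega)$, and $\Vert\cG_\Omega\Vert\le C\ep^2/\delta$ by \eqref{Vfacts}. Define $\cR_\Omega f:=c+v$, where $(c,v)\in H^1_0(\Omega)\times V(\Omega)$ satisfies
\begin{equation}
\label{coupled}
\ah(c,c')+\delta\fa_0(v,v')+(c+v,c'+v')=(f,c'+v')
\end{equation}
for all $(c',v')$ in the same space. The whole-space version of this system appears in \cite[Remark 1.7(b)]{BDG}, and the sum $(\cA_\Omega^{\rm hom})^{-1}+\cG_\Omega$ appears in \cite{FJ}.

\begin{theorem}
\label{thm:domain}
Let $\Omega$ be a bounded Lipschitz domain. There is a constant $C$ such that for all $\ep,\delta\in(0,1]$
\begin{align}
\bigl\Vert\cA_\Omega^{-1}-(\cA_\Omega^{\rm hom})^{-1}-\cG_\Omega\bigr\Vert_{L^2(\Omega)\to L^2(\Omega)}&\le C\ep,\label{est:inverse}\\
\bigl\Vert(\cA_\Omega+I)^{-1}-\cR_\Omega\bigr\Vert_{L^2(\Omega)\to L^2(\Omega)}&\le C\ep.\label{est:domain}
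\end{align}
\end{theorem}

Now let $\Omega=\R^d$. Denote by $X_\ep$ the space of functions in $L^2(\R^d)$ whose Fourier transform is supported in $\ep^{-1}[-\pi,\pi]^d$. For $c\in X_\ep$ put
\[
Jc:=c+\ep N^\ep\cdot\nabla c .
\]
Define $\cR^{\rm cor}f:=Jc+v$, where $(c,v)\in X_\ep\times V(\R^d)$ satisfies
\begin{equation}
\label{corrected}
\ah(c,c')+\delta\fa_0(v,v')+(Jc+v,Jc'+v')=(f,Jc'+v')
\end{equation}
for all $(c',v')$ in the same space.

For fixed $\ep$, $\delta$ the left-hand sides of \eqref{coupled} and \eqref{corrected} are bounded, symmetric and coercive in $H^1\times H^1$. This follows from \eqref{Vfacts}, Lemma \ref{lem:cell} and \eqref{J0} below. Hence $\cR_\Omega$ and $\cR^{\rm cor}$ are well defined and self-adjoint.

\begin{theorem}
\label{thm:space}
There is a constant $C$ such that for all $\ep,\delta\in(0,1]$
\begin{equation}
\label{est:space}
\bigl\Vert(\cA_{\R^d}+I)^{-1}-\cR^{\rm cor}\bigr\Vert_{L^2(\R^d)\to L^2(\R^d)}\le C\ep^2 .
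\end{equation}
\end{theorem}

In the double-porosity regime the cell problems can be taken independent of $\ep$.

\begin{corollary}
\label{cor:frozen}
If $A^{\rm hom}_\delta$ and $N^{(\delta)}$ are replaced by $A^{\rm hom}_0$ and $N^{(0)}$ in the above definitions, then \eqref{est:inverse}, \eqref{est:domain} and \eqref{est:space} hold with $C\delta$ added to their right-hand sides. In particular, their orders are unchanged for $\delta=\ep^2$. If $N^{(0)}$ is further replaced by zero in \eqref{corrected}, the error in \eqref{est:space} is at most $C(\ep+\delta)$.
\end{corollary}

The last assertion contains Theorem 4.1 of \cite{CC}. Indeed, let $\delta=\ep^2$ and let the inclusions be isolated. Apply the scaled Gelfand transform with quasimomentum $\theta\in\ep^{-1}[-\pi,\pi)^d$.\footnote{The dual cell is written as $[0,2\pi)^d$ in \cite{CC}. Since $A_0^{\rm hom}\theta\cdot\theta$ is not periodic in $\theta$, it has to be understood as centred at the origin.} It maps $X_\ep$ onto the functions that are constant in the cell variable $y$, and $V(\R^d)$ onto the square-integrable functions of $\theta$ with values in $H^1_0(Q_0)$. The first two terms of \eqref{corrected} become the fibre form of \cite{CC},
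\[
A_0^{\rm hom}\theta\cdot\theta\,\vert c\vert^2+\int_QA_0(\nabla+{\rm i}\ep\theta)v\cdot\overline{(\nabla+{\rm i}\ep\theta)v}.
\]
Thus the only change we make to the approximation of \cite{CC} is to identify a pair $(c,v)$ with $\bigl(1+{\rm i}\ep\theta\cdot N^{(0)}(y)\bigr)c+v(y)$ instead of $c+v(y)$.

\section{Auxiliary material}
\label{sec:aux}

We use two known extension properties of $F_1$.
\begin{itemize}
\item[(E1)] For each $u\in H^1_\#(Q)$ there is $\widetilde u\in H^1_\#(Q)$ with $\widetilde u=u$ on $F_1$ and $\Vert\nabla\widetilde u\Vert_{L^2(Q)}\le C\Vert\nabla u\Vert_{L^2(Q_1)}$.
\item[(E2)] For each $u\in H^1(\R^d)$ there is $\widetilde u\in H^1(\R^d)$ with $\widetilde u=u$ on $\ep F_1$ and $\Vert\nabla\widetilde u\Vert\le C\Vert\nabla u\Vert_{L^2(\ep F_1)}$.
\end{itemize}
The first combines the Sobolev extension theorem and the Poincar\'e inequality for a connected Lipschitz subset of the torus. The second is \cite[Theorem 2.1]{ACDP}, applied on an increasing sequence of balls; the constants in that theorem do not depend on the ball.

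\subsection{Cell problems}

\begin{lemma}
\label{lem:cell}
The problem \eqref{cell1}--\eqref{cell2} has a unique solution with zero mean for each $\delta\in[0,1]$. For $\delta,\delta'\in[0,1]$ one has
\[
\Vert N^{(\delta)}\Vert_{H^1(Q)}\le C,\qquad C^{-1}I\le A_\delta^{\rm hom}\le CI,
\]
\[
\Vert N^{(\delta)}-N^{(\delta')}\Vert_{H^1(Q)}+\vert A^{\rm hom}_\delta-A^{\rm hom}_{\delta'}\vert\le C\vert\delta-\delta'\vert .
\]
\end{lemma}

\begin{proof}
Suppose that $\xi\in\R^d$ and $u\in H^1_\#(Q)$ satisfy $\mv{A_0(\xi+\nabla u)\cdot\nabla\phi}=0$ for all periodic $\phi$ vanishing on $F_1$. Taking $\phi=u-\widetilde u$, with $\widetilde u$ from (E1), gives
\begin{equation}
\label{cellharm}
\Vert\nabla u\Vert_{L^2(Q)}\le C\bigl(\vert\xi\vert+\Vert\nabla u\Vert_{L^2(Q_1)}\bigr).
\end{equation}
For $\delta>0$ the solution exists by the Lax--Milgram lemma, the matrix $A^{\rm hom}_\delta$ is symmetric, and
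\begin{equation}
\label{Amin}
A^{\rm hom}_\delta\xi\cdot\xi=\min_{u\in H^1_\#(Q)}\bigl\langle(A_1+\delta A_0)(\xi+\nabla u)\cdot(\xi+\nabla u)\bigr\rangle ,
\end{equation}
with the minimum attained at $\xi\cdot N^{(\delta)}$. Comparison with $u=0$ bounds $A^{\rm hom}_\delta$ and $\Vert\nabla N^{(\delta)}\Vert_{L^2(Q_1)}$. Then \eqref{cellharm} bounds $N^{(\delta)}$ in $H^1(Q)$.

The difference $z=N_k^{(\delta)}-N_k^{(\delta')}$ satisfies \eqref{cellharm} with $\xi=0$, and
\[
\mv{(A_1+\delta'A_0)\nabla z\cdot\nabla z}=(\delta'-\delta)\mv{A_0(e_k+\nabla N_k^{(\delta)})\cdot\nabla z}.
\]
Hence $\Vert z\Vert_{H^1(Q)}\le C\vert\delta-\delta'\vert$, and the bound for the difference of the matrices follows. In particular $N^{(\delta)}$ converges as $\delta\to0$ to a solution for $\delta=0$. The same computation with $\delta=\delta'$ gives uniqueness.

Formula \eqref{Amin} now holds for $\delta=0$ too, and shows that $A^{\rm hom}_\delta\ge A^{\rm hom}_0$. If $A^{\rm hom}_0\xi\cdot\xi=0$, then $\xi\cdot(y+N^{(0)}(y))$ is constant on the connected set $F_1$. By periodicity this forces $\xi=0$.
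\end{proof}

\subsection{Harmonic extension into the soft component}

For $\phi\in H^1_0(\Omega)$ let $\cH_\Omega\phi$ be the unique element of $\phi+V(\Omega)$ such that
\[
\fa_0(\cH_\Omega\phi,v)=0\qquad\forall v\in V(\Omega).
\]
By \eqref{Vfacts}, $\cH_\Omega$ is the $\fa$-orthogonal projection with kernel $V(\Omega)$. We write $\cH:=\cH_{\R^d}$. For $\phi\in H^1_0(\Omega)$ the function $\cH\phi$ need not vanish outside $\Omega$, while the gradient of $\cH_\Omega\phi$ may be large in thin soft regions at the boundary. The next lemma shows that the two functions are nevertheless close in $L^2$.

For bounded $\Omega$ put $\Sigma_r:=\{x\in\R^d:{\rm dist}(x,\R^d\setminus\Omega)<r\}$; this set includes the exterior of $\Omega$. Fix a Lipschitz function $\eta$ with $0\le\eta\le1$, $\eta=0$ on $\Sigma_\ep$, $\eta=1$ outside $\Sigma_{2\ep}$ and $\vert\nabla\eta\vert\le\ep^{-1}$.

\begin{lemma}
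\label{lem:harm}
(i) For all $\phi\in H^1(\R^d)$ one has $\Vert\nabla\cH\phi\Vert\le C\fa[\phi]^{1/2}$.

(ii) Let $\Omega$ be a bounded Lipschitz domain and $m>0$. If $\psi\in H^1(\R^d)$ vanishes a.e. on $\ep F_1\setminus\Omega$, then $\Vert\psi\Vert_{L^2(\Sigma_{m\ep})}\le C_m\ep\Vert\nabla\psi\Vert$.

(iii) For such $\Omega$ and all $\phi\in H^1_0(\Omega)$,
\[
\Vert\nabla(\eta\cH\phi)\Vert+\ep^{-1}\Vert\cH_\Omega\phi-\eta\cH\phi\Vert\le C\fa[\phi]^{1/2}.
\]
\end{lemma}

\begin{proof}
(i) Take $\widetilde\phi$ from (E2), so that $\Vert\nabla\widetilde\phi\Vert\le C\fa[\phi]^{1/2}$. The function $z=\widetilde\phi-\cH\phi$ lies in $V(\R^d)$, and $\fa_0[z]=\fa_0(\widetilde\phi,z)$. Hence $\Vert\nabla z\Vert\le C\Vert\nabla\widetilde\phi\Vert$.

(ii) As $\Omega$ is bounded and Lipschitz, there is $\kappa>0$ such that $B(x,r)\setminus\Omega$ contains a ball of radius $\kappa r$ for all $x\notin\Omega$ and $r>0$. So there is $L=L(m,\Omega)$ with the following property: for each cell meeting $\Sigma_{m\ep}$, the concentric cube of side $L\ep$ contains a cell disjoint from $\Omega$. The function $\psi$ vanishes on a subset of this cube of measure $\vert Q_1\vert\ep^d$. Apply the Poincar\'e inequality in each such cube and sum, using that the cubes have bounded overlap.

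(iii) Put $\zeta:=\cH\vert\phi\vert$. We first show that
\begin{equation}
\label{maxprinciple}
\vert\cH_\Omega\phi\vert\le\zeta\quad\text{a.e. in }\R^d .
\end{equation}
The function $z=\min\{\zeta,0\}$ lies in $V(\R^d)$, so $\fa_0[z]=\fa_0(\zeta,z)=0$ and $\zeta\ge0$. Therefore the functions $z_\pm=\max\{\pm\cH_\Omega\phi-\zeta,0\}$ vanish a.e. outside $\Omega$, as well as on $\ep F_1$. Since $\Omega$ is Lipschitz, they belong to $V(\Omega)$. Both $\cH_\Omega\phi$ and $\zeta$ are $\fa_0$-orthogonal to this space. Thus $\fa_0[z_\pm]=0$, which proves \eqref{maxprinciple}.

The functions $\zeta$ and $\cH\phi$ vanish on $\ep F_1\setminus\Omega$, and $\fa[\vert\phi\vert]=\fa[\phi]$. Parts (i), (ii) and \eqref{maxprinciple} give
\begin{equation}
\label{layer}
\Vert\cH_\Omega\phi\Vert_{L^2(\Sigma_{2\ep})}+\Vert\cH\phi\Vert_{L^2(\Sigma_{2\ep})}\le C\ep\fa[\phi]^{1/2}.
\end{equation}
Together with (i), this bounds $\nabla(\eta\cH\phi)$.

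Next, $q:=\cH_\Omega\phi-\cH\phi$ belongs to $V(\R^d)$ and is $\fa_0$-orthogonal to $V(\Omega)$, in particular to $\eta^2q$. Hence
\[
\fa_0[\eta q]=\int q^2A_0^\ep\nabla\eta\cdot\nabla\eta\le C\ep^{-2}\Vert q\Vert^2_{L^2(\Sigma_{2\ep})}\le C\fa[\phi].
\]
By \eqref{Vfacts}, $\Vert\eta q\Vert\le C\ep\fa[\phi]^{1/2}$. It remains to write $\cH_\Omega\phi-\eta\cH\phi=\eta q+(1-\eta)\cH_\Omega\phi$ and use \eqref{layer} once more.
\end{proof}

\subsection{Smoothing and the first-order ansatz}

In this subsection $S$ denotes either the Steklov average
\[
(S_\ep\phi)(x):=\int_Q\phi(x-\ep y)\,{\rm d}y
\]
or the orthogonal projection $\Pi_\ep$ of $L^2(\R^d)$ onto $X_\ep$. Both commute with differentiation. For their use in operator estimates see \cite{ZP} and \cite{BS2}. Second-order bounds of the type \eqref{S2} for the Steklov average are due to Pastukhova, see \cite{Pas}. We include a short proof.

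\begin{lemma}
\label{lem:smooth}
Let $g\in L^2(Q)$ and $b\in L^1(Q)$ be periodic, and let $\phi\in H^1(\R^d)$, $\psi\in L^2(\R^d)$. Then
\begin{gather}
\Vert S\phi-\phi\Vert\le C\ep\Vert\nabla\phi\Vert,\qquad\Vert g^\ep S\psi\Vert\le\Vert g\Vert_{L^2(Q)}\Vert\psi\Vert,\label{S1}\\
\Bigl\vert\int b^\ep\,S\phi\,S\psi-\mv{b}(\phi,\psi)\Bigr\vert\le C\ep\Vert b\Vert_{L^1(Q)}\Vert\nabla\phi\Vert\min\bigl\{\Vert\psi\Vert,\ep\Vert\nabla\psi\Vert\bigr\},\label{S2}
\end{gather}
where $\Vert\nabla\psi\Vert=\infty$ if $\psi\notin H^1(\R^d)$.
\end{lemma}

\begin{proof}
The first inequality in \eqref{S1} follows in both cases from the Plancherel theorem.

Let $S=S_\ep$. By the Fubini theorem, $\int b^\ep S\Phi=\mv{b}\int\Phi$ for $\Phi\in L^1(\R^d)$. Since $(S\psi)^2\le S(\psi^2)$, the second inequality in \eqref{S1} follows. The quantity $D\psi:=S(\psi^2)-(S\psi)^2$ at a point $x$ is the variance of $\psi$ over the cube $x-\ep Q$. The Cauchy--Schwarz and Poincar\'e inequalities in this cube give
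\[
\vert S(\phi\psi)-S\phi\,S\psi\vert\le(D\phi)^{1/2}(D\psi)^{1/2},\qquad
D\psi\le\min\bigl\{S(\psi^2),\,C\ep^2S(\vert\nabla\psi\vert^2)\bigr\},
\]
and the same bound for $D\phi$. Integrating against $\vert b^\ep\vert$ and using the Cauchy--Schwarz inequality yields \eqref{S2}.

Let $S=\Pi_\ep$. The Fourier transform of $\Phi=S\phi\,S\psi\in L^1(\R^d)$ is continuous and supported in $\ep^{-1}[-2\pi,2\pi]^d$. It therefore vanishes at $2\pi n/\ep$ for $n\in{\mathbb Z}^d\setminus\{0\}$, and so $\ep^d\sum_n\Phi(x+\ep n)=\int\Phi$ for a.e. $x$. Hence, for all $\phi,\psi\in L^2(\R^d)$,
\begin{equation}
\label{exact}
\int b^\ep\,\Pi_\ep\phi\,\Pi_\ep\psi=\mv{b}(\Pi_\ep\phi,\Pi_\ep\psi),
\end{equation}
where absolute convergence follows from the case $b\ge0$, $\phi=\psi$. This gives the second inequality in \eqref{S1}. It also gives \eqref{S2}, because $(\phi,\psi)-(S\phi,S\psi)=(\phi-S\phi,\psi-S\psi)$.
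\end{proof}

For $c\in H^1(\R^d)$ define
\[
Jc:=Sc+\ep N_k^\ep\,S\partial_kc .
\]
If $S=\Pi_\ep$ and $c\in X_\ep$, this is the operator of Section \ref{sec:main}. By \eqref{S1},
\begin{equation}
\label{J0}
\Vert Jc-c\Vert\le C\ep\Vert\nabla c\Vert .
\end{equation}
With $p_k:=e_k+\nabla N_k$ we have
\begin{equation}
\label{gradJ}
\nabla Jc=p_k^\ep\,S\partial_kc+\ep N_k^\ep\,S\nabla\partial_kc .
\end{equation}
Thus $J$ is bounded from $H^2(\R^d)$ to $H^1(\R^d)$, and the last term in \eqref{gradJ} has norm at most $C\ep\Vert\nabla^2c\Vert$.

\begin{lemma}
\label{lem:ansatz}
For $c\in H^2(\R^d)$, $\phi\in H^1(\R^d)$ and $v\in V(\R^d)$ one has
\begin{align}
\bigl\vert\fa[Jc]-\ah[c]\bigr\vert&\le C\ep^2\Vert\nabla^2c\Vert^2,\label{J1}\\
\bigl\vert\fa(Jc,\phi)-\ah(c,\phi)\bigr\vert&\le C\ep\Vert\nabla^2c\Vert\,\Vert\nabla\phi\Vert,\label{J2}\\
\vert\fa_0(Jc,v)\vert&\le C\ep\Vert\nabla^2c\Vert\,\Vert\nabla v\Vert,\label{J3}\\
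\bigl\vert\fa(Jc,\phi)-\ah(c,\cH\phi)\bigr\vert&\le C\ep\Vert\nabla^2c\Vert\,\fa[\phi]^{1/2}.\label{J4}
\end{align}
If $Jc\in H^1_0(\Omega)$, then $z:=Jc-\cH_\Omega Jc$ satisfies
\begin{equation}
\label{J5}
\Vert z\Vert+\ep\Vert\nabla z\Vert\le C\ep^2\Vert\nabla^2c\Vert .
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{J1}--\eqref{J3} we may assume, by density, that $c,\phi\in C_0^\infty(\R^d)$ and that $v$ has compact support. By \eqref{gradJ},
\[
\fa[Jc]=\int(Ap_j\cdot p_k)^\ep S\partial_jc\,S\partial_kc
+2\ep\int(N_kAp_j\cdot e_l)^\ep S\partial_jc\,S\partial_l\partial_kc+O\bigl(\ep^2\Vert\nabla^2c\Vert^2\bigr).
\]
The periodic factors are bounded in $L^1(Q)$ by Lemma \ref{lem:cell}, and $\mv{Ap_j\cdot p_k}=A^{\rm hom}_\delta e_j\cdot e_k$ by \eqref{cell1}. Apply \eqref{S2} to the first integral with the second entry of the minimum, and to the second integral with the first entry. This gives
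\[
\fa[Jc]=\ah[c]+2\ep\mv{N_kAp_j\cdot e_l}(\partial_jc,\partial_l\partial_kc)+O\bigl(\ep^2\Vert\nabla^2c\Vert^2\bigr).
\]
The operator $\partial_j\partial_l\partial_k$ is antisymmetric and $c$ is a real scalar function, so $(\partial_jc,\partial_l\partial_kc)=0$. This proves \eqref{J1}.

The periodic field $g_k:=Ap_k-A^{\rm hom}_\delta e_k$ has zero mean and zero divergence. Let $h_k$ be a periodic solution of $\Delta h_k=g_k$. Then ${\rm div}\,h_k=0$. The functions $\sigma_{kij}:=\partial_jh_{ki}-\partial_ih_{kj}$ are antisymmetric in $i,j$, are bounded in $H^1(Q)$, and satisfy $\partial_j\sigma_{kij}=g_{ki}$. Integration by parts gives
\[
\int(Ap_k)^\ep S\partial_kc\cdot\nabla\phi=\ah(Sc,\phi)-\ep\int\sigma_{kij}^\ep\,(S\partial_j\partial_kc)\,\partial_i\phi .
\]
Now \eqref{J2} follows from \eqref{gradJ} and \eqref{S1}.

The function $v\,S\partial_kc$ vanishes on $\ep F_1$, and on $F_0$ the field $A_0p_k$ coincides with the divergence-free field $\delta^{-1}Ap_k$. Therefore $\int(A_0p_k)^\ep\cdot\nabla(v\,S\partial_kc)=0$, that is,
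\[
\int(A_0p_k)^\ep S\partial_kc\cdot\nabla v=-\int v\,(A_0p_k)^\ep\cdot S\nabla\partial_kc .
\]
The right-hand side is bounded by $C\Vert\nabla^2c\Vert\,\Vert v\Vert$. So \eqref{J3} follows from \eqref{gradJ} and \eqref{Vfacts}.

For \eqref{J4}, put $v=\phi-\cH\phi$. Orthogonality gives $\delta\fa_0[v]\le\fa[\phi]$, and so $\delta\Vert\nabla v\Vert\le C\fa[\phi]^{1/2}$ because $\delta\le1$. Write $\fa(Jc,\phi)=\fa(Jc,\cH\phi)+\delta\fa_0(Jc,v)$, and use \eqref{J2}, \eqref{J3} and Lemma \ref{lem:harm}(i).

Finally, $z\in V(\Omega)$ and $\fa_0[z]=\fa_0(Jc,z)$, so \eqref{J5} follows from \eqref{J3} and \eqref{Vfacts}.
\end{proof}

\subsection{Elliptic estimates in a Lipschitz domain}

The following lemma takes the place of $H^2$ regularity. The idea of comparing a solution with its translates along an interior cone is taken from Savar\'e \cite{Savare}.

\begin{lemma}
\label{lem:reg}
Let $\Omega$ be a bounded Lipschitz domain, $m>0$ and $c=(\cA^{\rm hom}_\Omega)^{-1}f$. There is $\widetilde c\in H^2(\R^d)$, vanishing on $\Sigma_{m\ep}$, such that
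\[
\Vert\widetilde c-c\Vert\le C_m\ep\Vert f\Vert,\qquad
\Vert\nabla(\widetilde c-c)\Vert+\ep\Vert\nabla^2\widetilde c\Vert\le C_m\ep^{1/2}\Vert f\Vert .
\]
\end{lemma}

\begin{proof}
Since $\Omega$ is Lipschitz, there are finitely many $\chi_j\in C_0^\infty(\R^d)$ with $\sum_j\chi_j=1$ on $\overline\Omega$, unit vectors $n_j$ and numbers $\kappa,t_0\in(0,1)$ such that
\[
B(x+tn_j,2\kappa t)\subset\Omega\qquad\text{for }x\in\overline\Omega\cap{\rm supp}\,\chi_j,\quad0<t\le t_0 .
\]
Put $t:=m\ep/\kappa$. If $t>t_0$, take $\widetilde c=0$; this suffices because $\Vert c\Vert_{H^1}\le C\Vert f\Vert$. Assume now that $t\le t_0$.

The function $c_j:=\chi_jc$ solves $\cA^{\rm hom}_\Omega c_j=f_j$, where $\Vert f_j\Vert+\Vert\nabla c_j\Vert\le C\Vert f\Vert$. For $h\in B(tn_j,\kappa t)$ the translate $c_j^h:=c_j(\cdot-h)$ vanishes on $\Sigma_{m\ep}$, and so belongs to $H^1_0(\Omega)$. Moreover,
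\[
\Vert c_j^h-c_j\Vert\le\vert h\vert\,\Vert\nabla c_j\Vert\le C_m\ep\Vert f\Vert .
\]
The form $\ah$ is translation invariant. Hence, for each fixed $j$,
\[
\ah[c_j^h-c_j]=2\ah(c_j,c_j-c_j^h)=2(f_j,c_j-c_j^h)\le C_m\ep\Vert f\Vert^2 .
\]
Choose smooth probability densities $\rho_j$ supported in $B(tn_j,\kappa t)$ with $\Vert\nabla\rho_j\Vert_{L^1}\le C_m/\ep$, and set $\widetilde c:=\sum_j\rho_j*c_j$. Then
\[
\widetilde c-c=\sum_j\int\rho_j(h)(c_j^h-c_j)\,{\rm d}h,\qquad
\partial_l\nabla\widetilde c=\sum_j\int\partial_l\rho_j(h)\nabla(c_j^h-c_j)\,{\rm d}h ,
\]
and the estimates follow from the Minkowski inequality.
\end{proof}

\section{Proofs of the main results}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:domain}]
Fix $f\in L^2(\Omega)$ and put
\[
w:=\cA_\Omega^{-1}f-\cG_\Omega f,\qquad c:=(\cA_\Omega^{\rm hom})^{-1}f .
\]
The map $f\mapsto w-c$ is self-adjoint, so \eqref{est:inverse} is equivalent to
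\begin{equation}
\label{goal}
\vert(f,w-c)\vert\le C\ep\Vert f\Vert^2 .
\end{equation}
Take $\widetilde c$ from Lemma \ref{lem:reg} with a fixed $m\ge2+\sqrt d$, and put $U:=J\widetilde c$ with $S=S_\ep$. Then $U$ vanishes on $\Sigma_{2\ep}$, so $U\in H^1_0(\Omega)$.

\emph{Step 1: the equation for $w$.} For $\phi\in H^1_0(\Omega)$ we have
\[
\fa(\cG_\Omega f,\phi)=\delta\fa_0(\cG_\Omega f,\phi-\cH_\Omega\phi)=(f,\phi-\cH_\Omega\phi),
\]
and therefore
\begin{equation}
\label{weq}
\fa(w,\phi)=(f,\cH_\Omega\phi).
\end{equation}
Taking $\phi\in V(\Omega)$ shows that $w=\cH_\Omega w$. Hence $\fa[w]=(f,w)$.

\emph{Step 2: the error in the energy norm.} For $\phi\in H^1_0(\Omega)$ put $\psi:=\eta\cH\phi\in H^1_0(\Omega)$. Then $\ah(c,\psi)=(f,\psi)$. Also $\ah(\widetilde c,\psi)=\ah(\widetilde c,\cH\phi)$, because $\widetilde c$ vanishes on $\Sigma_{m\ep}$. By \eqref{weq},
\begin{equation}
\label{residual}
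\fa(w-U,\phi)=(f,\cH_\Omega\phi-\psi)+\ah(c-\widetilde c,\psi)+\bigl(\ah(\widetilde c,\cH\phi)-\fa(U,\phi)\bigr).
\end{equation}
By Lemma \ref{lem:harm}(iii) and \eqref{J4}, the right-hand side is at most
\[
C\bigl(\ep\Vert f\Vert+\Vert\nabla(c-\widetilde c)\Vert+\ep\Vert\nabla^2\widetilde c\Vert\bigr)\fa[\phi]^{1/2}.
\]
Taking $\phi=w-U$ and using Lemma \ref{lem:reg}, we obtain
\begin{equation}
\label{energyerror}
\fa[w-U]\le C\ep\Vert f\Vert^2 .
\end{equation}

\emph{Step 3: comparison of the energies.} Expanding $\fa[w-U]$ and $\ah[c-\widetilde c\,]$ gives
\begin{align*}
(f,w)&=2(f,\cH_\Omega U)-\fa[U]+\fa[w-U],\\
(f,c)&=2(f,\widetilde c\,)-\ah[\widetilde c\,]+\ah[c-\widetilde c\,].
\end{align*}
The last term in each line is at most $C\ep\Vert f\Vert^2$, by \eqref{energyerror} and Lemma \ref{lem:reg}. For the middle terms, \eqref{J1} gives
\[
\bigl\vert\fa[U]-\ah[\widetilde c\,]\bigr\vert\le C\ep^2\Vert\nabla^2\widetilde c\Vert^2\le C\ep\Vert f\Vert^2 .
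\]
For the first terms, \eqref{J5} and \eqref{J0} give
\[
\Vert\cH_\Omega U-\widetilde c\Vert\le C\ep^2\Vert\nabla^2\widetilde c\Vert+C\ep\Vert\nabla\widetilde c\Vert\le C\ep\Vert f\Vert .
\]
Subtracting the two lines proves \eqref{goal}, and with it \eqref{est:inverse}.

\emph{Step 4: the resolvent.} Put $T:=(\cA_\Omega^{\rm hom})^{-1}+\cG_\Omega\ge0$. Taking $v'=0$ and then $c'=0$ in \eqref{coupled} shows that $\cR_\Omega=T(I-\cR_\Omega)$, that is, $\cR_\Omega=I-(I+T)^{-1}$. Similarly $(\cA_\Omega+I)^{-1}=I-(I+\cA_\Omega^{-1})^{-1}$. Hence
\begin{equation}
\label{resid}
(\cA_\Omega+I)^{-1}-\cR_\Omega=(I+\cA_\Omega^{-1})^{-1}(\cA_\Omega^{-1}-T)(I+T)^{-1}.
\end{equation}
The outer factors are contractions, so \eqref{est:domain} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}]
Here $S=\Pi_\ep$. Put $\fb(u,\phi):=\fa(u,\phi)+(u,\phi)$ and $u:=(\cA_{\R^d}+I)^{-1}f$. Let $(c,v)$ solve \eqref{corrected}, and write $r:=Jc+v$, $g:=f-r$. Testing \eqref{corrected} with $(c,v)$ gives
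\begin{equation}
\label{homenergy}
\ah[c]+\delta\fa_0[v]+\Vert r\Vert^2=(f,r),
\end{equation}
so that $\Vert r\Vert\le\Vert f\Vert$ and $\Vert g\Vert\le2\Vert f\Vert$. Since $c=\Pi_\ep c$ and $J=J\Pi_\ep$, the system \eqref{corrected} also gives
\begin{equation}
\label{split}
\ah(c,\psi)=(g,J\psi)\quad\forall\psi\in H^1(\R^d),\qquad
\fa(v,v')=(g,v')\quad\forall v'\in V(\R^d).
\end{equation}
For $\psi\in X_\ep$ one has $\ep\Vert\nabla\psi\Vert\le C\Vert\psi\Vert$, and so $\Vert J\psi\Vert\le C\Vert\psi\Vert$ by \eqref{J0}. The choice $\psi=-\Delta c$ in \eqref{split} therefore yields $\Vert\nabla^2c\Vert\le C\Vert f\Vert$.

Put $z:=Jc-\cH Jc$ and $U:=\cH Jc+v=r-z$. By \eqref{J5},
\begin{equation}
\label{zest}
\Vert z\Vert+\ep\Vert\nabla z\Vert\le C\ep^2\Vert f\Vert .
\end{equation}
For $\phi\in H^1(\R^d)$, orthogonality and \eqref{split} give $\fa(U,\phi)=\fa(Jc,\cH\phi)+(g,\phi-\cH\phi)$. Using \eqref{split} with $\psi=\cH\phi$, we find
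\[
\fb(U-u,\phi)=\bigl(\fa(Jc,\cH\phi)-\ah(c,\cH\phi)\bigr)+(g,J\cH\phi-\cH\phi)-(z,\phi).
\]
By \eqref{J2}, \eqref{J0}, \eqref{zest} and Lemma \ref{lem:harm}(i), the right-hand side is at most $C\ep\Vert f\Vert\,\fb[\phi]^{1/2}$. Hence $\fb[u-U]\le C\ep^2\Vert f\Vert^2$.

Next, by orthogonality and then by \eqref{J1}, \eqref{zest} and \eqref{homenergy},
\[
\fb[U]=\fa[Jc]-\delta\fa_0[z]+\delta\fa_0[v]+\Vert r-z\Vert^2=(f,r)+O\bigl(\ep^2\Vert f\Vert^2\bigr).
\]
It follows that
\[
(f,u)=2(f,U)-\fb[U]+\fb[u-U]=(f,r)+O\bigl(\ep^2\Vert f\Vert^2\bigr).
\]
Since the map $f\mapsto u-r$ is self-adjoint, this proves \eqref{est:space}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:frozen}]
The number $(f,\cR^{\rm cor}f)$ is the maximum over $X_\ep\times V(\R^d)$ of
\[
2(f,Jc+v)-\ah[c]-\delta\fa_0[v]-\Vert Jc+v\Vert^2 .
\]
Let $(B,N)$ and $(B',N')$ be any two of the choices of matrix and corrector in question. For either choice, the maximiser satisfies $\Vert\nabla c\Vert+\Vert Jc+v\Vert\le C\Vert f\Vert$ by \eqref{homenergy}. Insert it into the functional for the other choice. By \eqref{S1}, the value changes by at most
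\[
C\bigl(\vert B-B'\vert+\ep\Vert N-N'\Vert_{L^2(Q)}\bigr)\Vert f\Vert^2 .
\]
This bounds the difference of the quadratic forms of the two self-adjoint operators. The same argument, without the corrector, applies to $\cR_\Omega$ and to $(\cA_\Omega^{\rm hom})^{-1}$. All assertions now follow from Lemma \ref{lem:cell}.
\end{proof}

\section{Sharpness of the estimates}
\label{sec:sharp}

\begin{theorem}
(i) The left-hand side of \eqref{est:space} is at least $C^{-1}\ep^2$ for all $\ep,\delta\in(0,1]$.

(ii) Let $\delta=\ep^2$, and suppose that $N^{(0)}$ is not constant on $F_1$. Then, for every bounded Lipschitz domain, the left-hand sides of \eqref{est:inverse} and \eqref{est:domain} are at least $C^{-1}\ep$ for all small $\ep$.
\end{theorem}

The hypothesis of (ii) holds, for example, if $F_0\neq\emptyset$ and $A_1$ is constant on $F_1$. Otherwise \eqref{cell1} would force the indicator function of $F_1$ to have zero gradient.

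\begin{proof}
(i) Fix a $(d+2)$-dimensional space of smooth periodic functions supported in $F_1$. It contains a function $\Phi$ with $\mv{\Phi^2}=1$ that is orthogonal in $L^2(Q)$ to $1,N_1,\dots,N_d$. Take $\chi\in X_\ep$ with $\Vert\chi\Vert=1$, and put $f:=\Phi^\ep\chi$. By \eqref{exact}, $\Vert f\Vert=1$ and the right-hand side of \eqref{corrected} vanishes, so $\cR^{\rm cor}f=0$. On the other hand, $\fb[f]\le C\ep^{-2}$, and $u=(\cA_{\R^d}+I)^{-1}f$ satisfies
\[
1=\fb(u,f)^2\le\fb[u]\,\fb[f]\le C\ep^{-2}(f,u).
\]

(ii) Choose a smooth periodic vector field $\Psi$ supported in $F_1$ such that the vector $\xi$ with components $\xi_k=\mv{\Psi\cdot\nabla N_k^{(0)}}$ is non-zero. Fix $0\neq c\in C_0^\infty(\Omega)$, and put $\chi:=\xi\cdot\nabla c$ and $f:=\cA^{\rm hom}_\Omega c$. Then $\chi\ne0$, and $\Vert f\Vert$ is bounded in $\ep$.

For small $\ep$, Step 2 of the proof of Theorem \ref{thm:domain} applies with $\widetilde c=c$ and gives $\Vert\nabla(w-Jc)\Vert_{L^2(\ep F_1)}\to0$. By \eqref{gradJ} and Lemma \ref{lem:cell},
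\[
\int\nabla(w-c)\cdot\Psi^\ep\chi=\int(\Psi\cdot\nabla N_k^{(0)})^\ep\,\partial_kc\,\chi+o(1)\longrightarrow\Vert\chi\Vert^2>0 .
\]
After integration by parts, the left-hand side is at most $C\ep^{-1}\Vert w-c\Vert$. This proves the claim for \eqref{est:inverse}. For $\delta=\ep^2$ the operators $T$ and $\cA_\Omega^{-1}$ are bounded uniformly in $\ep$, so \eqref{resid} transfers the lower bound to \eqref{est:domain}.
\end{proof}

\section{Spectra of the operators $\cA_\Omega$}
\label{sec:spectra}

In this section $\Omega$ is a bounded Lipschitz domain, $\delta=\ep^2$, and the inclusions are isolated and non-empty. Let $\mu_1\le\mu_2\le\dots$ be the Dirichlet eigenvalues of $-{\rm div}A^{\rm hom}_0\nabla$ in $\Omega$. Let $\lambda_j$ and $\phi_j$ be the Dirichlet eigenvalues and orthonormal eigenfunctions of $-{\rm div}A_0\nabla$ in $Q_0$. The limit spectrum found by Zhikov \cite{Zhikov} is
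\[
\Lambda:=\{\lambda_j\}_j\cup\bigcup_k\{\lambda:\beta(\lambda)=\mu_k\},\qquad
\beta(\lambda):=\lambda+\lambda^2\sum_j\frac{\mv{\phi_j}^2}{\lambda_j-\lambda}.
\]
We put ${\mathfrak S}:=\{0\}\cup\{\lambda^{-1}:\lambda\in\Lambda\}$.

Let $\Omega'$ be the union of the cells contained in $\Omega$. Elements of $V(\Omega)$ vanish near the faces of all cells, so $\cG_\Omega$ acts in each cell separately. Denote by $\cG_\partial$ its part in $L^2(\Omega\setminus\Omega')$. This operator accounts for the inclusions cut by the boundary.

\begin{theorem}
\label{thm:spectra}
The Hausdorff distance between $\sigma(\cA_\Omega^{-1})$ and ${\mathfrak S}\cup\sigma(\cG_\partial)$ is at most $C\ep$.
\end{theorem}

\begin{proof}
Both sets lie in a fixed bounded interval, so we may assume that $\ep$ is small. We use repeatedly that the Hausdorff distance between the spectra of two bounded self-adjoint operators is at most the norm of their difference.

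Let $G$ be the inverse of the Dirichlet operator $-{\rm div}A_0\nabla$ in $Q_0$, extended by zero to $L^2(Q)$. Let $P$ be the orthogonal projection of $L^2(Q)$ onto the constants. If $\lambda^{-1}\notin\sigma(G)$, then $\beta(\lambda)=\mv{(\lambda^{-1}-G)^{-1}1}$, and $\lambda^{-1}$ is an eigenvalue of $G+sP$ exactly when $s\beta(\lambda)=1$. Thus
\begin{equation}
\label{limitset}
{\mathfrak S}=\bigcup_{s\in Z}\sigma(G+sP),\qquad Z:=\{0\}\cup\{\mu_k^{-1}\}_k .
\end{equation}

Let $K$ be the inverse of the Dirichlet operator $-{\rm div}A^{\rm hom}_0\nabla$ in $\Omega$. Let $M$ be the orthogonal projection onto the functions that are constant on each cell of $\Omega'$ and vanish elsewhere. The Poincar\'e inequality in the cells and Lemma \ref{lem:harm}(ii) give $\Vert(I-M)K\Vert\le C\ep$. Hence $\Vert K-MKM\Vert\le C\ep$, and by Corollary \ref{cor:frozen}
\[
\Vert\cA_\Omega^{-1}-(MKM+\cG_\Omega)\Vert\le C\ep .
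\]

Let $n\ge C^{-1}\ep^{-d}$ be the number of cells in $\Omega'$. Rescaling each cell identifies $L^2(\Omega')$ with $\R^n\otimes L^2(Q)$. There $\cG_\Omega$ becomes $I\otimes G$, and $MKM$ becomes $K_n\otimes P$ for a symmetric matrix $K_n$ with eigenvalues $s_1\ge\dots\ge s_n\ge0$. Diagonalising $K_n$, we get
\[
\sigma(MKM+\cG_\Omega)=\sigma(\cG_\partial)\cup\bigcup_{k\le n}\sigma(G+s_kP).
\]
The min--max principle gives $\vert s_k-\mu_k^{-1}\vert\le C\ep$ for $k\le n$. Comparison with a cube containing $\Omega$ gives $\mu_k^{-1}\le Cn^{-2/d}\le C\ep^2$ for $k\ge n$. So $\{s_1,\dots,s_n\}$ is within Hausdorff distance $C\ep$ of $Z$, and the claim follows from \eqref{limitset}.
\end{proof}

\section{Two particular cases}
\label{sec:examples}

\subsection{Classical homogenisation in a Lipschitz domain}

Let $F_0=\emptyset$ and $A_0=0$, so that $A$ is an arbitrary real, symmetric, bounded, measurable and uniformly elliptic periodic matrix. Then $V(\Omega)=\{0\}$, and Theorem \ref{thm:domain} states that
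\[
\bigl\Vert\cA_\Omega^{-1}-(\cA_\Omega^{\rm hom})^{-1}\bigr\Vert_{L^2(\Omega)\to L^2(\Omega)}\le C\ep
\]
in every bounded Lipschitz domain. For the scalar Dirichlet problem with zero boundary data, this removes the logarithmic factors of \cite{KLS}, \cite{Xu} and the boundary smoothness assumed in \cite{Griso}, \cite{Suslina}. By the min--max principle, the reciprocals of the $k$th eigenvalues of the two operators differ by at most $C\ep$, uniformly in $k$.

\subsection{Double porosity with no inclusions at the boundary}

In \cite{FJ} and \cite{BDG} the inclusions near $\partial\Omega$ are filled with stiff material. Our proof covers this model as well.

Assume that the inclusions are isolated, and fix $m_0>0$. Let $E$ be the intersection with $\Omega$ of any union of inclusions $\ep(Q_0+n)$ contained in $\Sigma_{m_0\ep}$. On $E$, replace $A^\ep$ by any measurable symmetric matrix between $\nu I$ and $\nu^{-1}I$, and call the resulting form $\fa'$. In the definitions of $\cG_\Omega$ and $\cR_\Omega$, replace $V(\Omega)$ by $V':=\{v\in V(\Omega):v\vert_E=0\}$.

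\begin{corollary}
Theorem \ref{thm:domain} holds for the modified problem, with $C$ depending also on $m_0$. If $\delta=\ep^2$ and the filled inclusions are exactly those not contained in $\Omega$, then the spectrum of the inverse of the modified operator is within Hausdorff distance $C\ep$ of the fixed set ${\mathfrak S}$.
\end{corollary}

\begin{proof}
Take $m=m_0+2+\sqrt d$ in the proof of Theorem \ref{thm:domain}. Then $U$ vanishes on $E$, so $\fa'(U,\cdot)=\fa(U,\cdot)$. Also $\fa[\phi]\le C\fa'[\phi]$.

The projection $\cH'_\Omega$ associated with $V'$ satisfies $\cH'_\Omega\phi=\phi$ on $E$ and $\cH'_\Omega\phi=\cH_\Omega\phi$ elsewhere. The difference $z=\cH'_\Omega\phi-\cH_\Omega\phi$ belongs to $V(\Omega)$, vanishes outside $E$, and satisfies $\fa_0[z]=\fa_0(\phi,z)$. By \eqref{Vfacts},
\[
\Vert\cH'_\Omega\phi-\cH_\Omega\phi\Vert\le C\ep\Vert\nabla\phi\Vert_{L^2(E)}\le C\ep\fa'[\phi]^{1/2}.
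\]
In particular $\cH'_\Omega U=\cH_\Omega U$. So \eqref{weq} and \eqref{residual} hold with $\fa'$, $\cH'_\Omega$ in place of $\fa$, $\cH_\Omega$, and the right-hand side of \eqref{residual} obeys the same bound in terms of $\fa'[\phi]^{1/2}$. Steps 3 and 4 then apply with the same replacements.

In the second assertion the cells of $\Omega'$ are not modified, so the proof of Theorem \ref{thm:spectra} applies. Every remaining inclusion is whole, and hence $\sigma(\cG_\partial)\subset\sigma(G)\subset{\mathfrak S}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACDP}
Acerbi, E., Chiad\`o Piat, V., Dal Maso, G., Percivale, D., 1992. An extension theorem from connected sets, and homogenization in general periodic domains. {\it Nonlinear Anal.} {\bf 18}(5), 481--496.

\bibitem{Allaire}
Allaire, G., 1992. Homogenization and two-scale convergence. {\it SIAM J. Math. Anal.} {\bf 23}, 1482--1518.

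\bibitem{BS}
Birman, M. Sh., Suslina, T. A., 2004. Second order periodic differential operators. Threshold properties and homogenization. {\it St. Petersburg Math. J.} {\bf 15}(5), 639--714.

\bibitem{BS2}
Birman, M. Sh., Suslina, T. A., 2006. Homogenization with corrector term for periodic elliptic differential operators. {\it St. Petersburg Math. J.} {\bf 17}(6), 897--973.

\bibitem{BDG}
Bonhomme, E., Duerinckx, M., Gloria, A., 2025. Homogenization of the stochastic double-porosity model. arXiv:2502.02847.

\bibitem{CC}
Cherednichenko, K. D., Cooper, S., 2016. Resolvent estimates for high-contrast elliptic problems with periodic coefficients. {\it Arch. Ration. Mech. Anal.} {\bf 219}, 1061--1086. arXiv:1404.5342.

\bibitem{CEK}
Cherednichenko, K. D., Ershova, Yu. Yu., Kiselev, A. V., 2020. Effective behaviour of critical-contrast PDEs: micro-resonances, frequency conversion, and time dispersive properties. I. {\it Comm. Math. Phys.} {\bf 375}, 1833--1884. arXiv:1808.03961.

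\bibitem{CKS}
Cooper, S., Kamotski, I. V., Smyshlyaev, V. P., 2023. Quantitative multiscale operator-type approximations for asymptotically degenerating spectral problems. arXiv:2307.13151.

\bibitem{Fu}
Fu, X., 2023. Homogenization of eigenvalues for problems with high-contrast inclusions. arXiv:2306.09660.

\bibitem{FJ}
Fu, X., Jing, W., 2024. Convergence rate and uniform Lipschitz estimate in periodic homogenization of high-contrast elliptic systems. arXiv:2404.11396.

\bibitem{Griso}
Griso, G., 2006. Interior error estimate for periodic homogenization. {\it Anal. Appl.} {\bf 4}(1), 61--79.

\bibitem{KLS}
Kenig, C. E., Lin, F., Shen, Z., 2012. Convergence rates in $L^2$ for elliptic homogenization problems. {\it Arch. Ration. Mech. Anal.} {\bf 203}(3), 1009--1036.

\bibitem{Pas}
Pastukhova, S. E., 2020. On resolvent approximations of elliptic differential operators with periodic coefficients. arXiv:2001.01701.

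\bibitem{Savare}
Savar\'e, G., 1998. Regularity results for elliptic equations in Lipschitz domains. {\it J. Funct. Anal.} {\bf 152}, 176--201.

\bibitem{Suslina}
Suslina, T. A., 2012. Homogenization of the elliptic Dirichlet problem: operator error estimates in $L_2$. arXiv:1201.2286.

\bibitem{Xu}
Xu, Q., 2015. Convergence rates for general elliptic homogenization problems in Lipschitz domains. arXiv:1512.04632.

\bibitem{Zhikov}
Zhikov, V. V., 2000. On an extension of the method of two-scale convergence and its applications. {\it Sb. Math.} {\bf 191}(7), 973--1014.

\bibitem{ZP}
Zhikov, V. V., Pastukhova, S. E., 2005. On operator estimates for some problems in homogenization theory. {\it Russ. J. Math. Phys.} {\bf 12}(4), 515--524.

\end{thebibliography}
\end{document}
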